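# The semiclassical trace formula for the Bochner–Schrödinger operator by polynomial interpolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $H=p^{-2}\Delta^{L^p\otimes E}+V$ on a manifold of bounded geometry, and let $\varphi\in C_c^\infty(\mathbb R)$. Kordyukov proved that the kernel of $\varphi(H)$ has a complete asymptotic expansion on and near the diagonal. We give a short proof. On a localized plane wave, the spectral theorem lets us replace $\varphi$ by an interpolating polynomial. A polynomial in $H$ is a differential operator, and Fourier inversion then gives the expansion. We also correct the formula for the higher coefficients, which fails for general matrix potentials.

## 1. Introduction

### 1.1. The theorem

Let $X$ be a complete Riemannian manifold of dimension $d$ with injectivity radius $r_X>0$. Let $L$ and $E$ be Hermitian bundles of ranks $1$ and $n$ with Hermitian connections, and let $V$ be a smooth self-adjoint endomorphism of $E$. Assume that the curvatures $R^{TX},R^L,R^E$, the potential $V$, and all their covariant derivatives are bounded. This is the setting of [K], where the bounds on $V$ are stated in Example 1.1 and used in §§2 and 4. For unbounded data, see the remark at the end of §4.

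For $p\in\mathbb N$ put $h=1/p$ and
$$H=h^2(\nabla^{L^p\otimes E})^*\nabla^{L^p\otimes E}+V .$$
This operator is essentially self-adjoint on $C_c^\infty$ [KMM, Theorem 2.4]. Fix $\varphi\in C_c^\infty(\mathbb R)$, and let $K$ be the Schwartz kernel of $\varphi(H)$.

Around a point $x_0$ we use normal coordinates $x$, and we trivialize $L$ and $E$ by radial parallel transport. Write the Riemannian volume as $\kappa(x)\,dx$, and define the rescaled kernel
$$k_h(Z,Z')=h^d\,\kappa(hZ)^{1/2}\,K(hZ,hZ')\,\kappa(hZ')^{1/2}.$$
Fix any $\rho\in(0,r_X)$.

Put $V_0=V(x_0)$. List its eigenvalues with multiplicity as $v_0,\dots,v_{n-1}$, and continue periodically by $v_{\nu+n}=v_\nu$. We write $\varphi[t_0,\dots,t_\ell]$ for divided differences. The *jets* are the components at $x_0$ of $R^{TX},R^L,R^E,V$ and their covariant derivatives.

**Theorem.**

**(a)** *There are $F_r(Z,Z')\in\operatorname{End}(E_{x_0})$, $r\ge0$, depending smoothly on $(x_0,Z,Z')\in TX\times_XTX$, with the following property. For all $j,m\ge0$ and $\sigma>0$ there is a constant $C$ such that*
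$$\Big|\partial_Z^\alpha\partial_{Z'}^{\beta}\Big(k_h-\sum_{r=0}^jh^rF_r\Big)(Z,Z')\Big|\le Ch^{j+1}\tag{1}$$
*for all $p\ge1$, $x_0\in X$, $|\alpha|+|\beta|\le m$ and $|Z|,|Z'|\le\min(\sigma,\rho/h)$.*

**(b)** *The coefficients are*
$$F_0(Z,Z')=(2\pi)^{-d}\int e^{i(Z-Z')\xi}\,\varphi(|\xi|^2+V_0)\,d\xi,\tag{2}$$
$$F_r(Z,Z')=(2\pi)^{-d}\sum_{\ell<n(2r+1)}\int e^{i(Z-Z')\xi}\,Q_{r,\ell}(Z,\xi)\,\varphi\big[|\xi|^2+v_0,\dots,|\xi|^2+v_\ell\big]\,d\xi,\tag{3}$$
*where $Q_{r,\ell}$ is a universal polynomial in $Z$, $\xi$, the jets and the $v_\nu$.*

**(c)** *Suppose that $V_0$ commutes with the jets of $V$ and $R^E$. This is automatic if $V_0$ is scalar, and in particular if $n=1$. Then*
$$F_r(Z,Z')=(2\pi)^{-d}\sum_{\ell=0}^{2r}\int e^{i(Z-Z')\xi}\,P_{r,\ell}(Z,\xi)\,\varphi^{(\ell)}(|\xi|^2+V_0)\,d\xi,\tag{4}$$
*where $P_{r,\ell}$ is a universal polynomial in $Z$, $\xi$ and the jets.*

The condition $|Z|,|Z'|\le\rho/h$ only keeps the points inside the chart when $p$ is small. In the unscaled coordinates each derivative costs a factor $p$. Thus (a) is the near off-diagonal expansion [K, Theorem 1.4], with its remainder $Cp^{m-j-1}$.

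Setting $Z=Z'=0$ gives the expansion of [K, Theorem 1.2]:
$$K(x_0,x_0)\sim p^d\sum_{r\ge0}f_r(x_0)p^{-r},\qquad f_r(x_0)=F_r(0,0),$$
uniformly on $X$, with smooth coefficients. If $X$ is compact, integration gives the trace formula [K, Theorem 1.3]:
$$\operatorname{tr}\varphi(H)\sim p^d\sum_{r\ge0}p^{-r}\int_X\operatorname{tr}f_r\,dv_X .$$
These coefficients are distributions in $\varphi$, by (3) and the bound (6) below.

In [K, (1.3)], the diagonal case of (4) is asserted without the commutation hypothesis. In that generality it is false, as we show in §5. Formula (3) is a replacement that is valid for every $V$.

### 1.2. Earlier proofs

On $\mathbb R^d$ the expansion is due to Helffer and Robert [HR], who used the Weyl calculus and the Mellin transform. Later proofs combine pseudodifferential calculus with the Helffer–Sjöstrand formula [DS, Ch. 8], or with a construction of $e^{itH}$ [GS, Ch. 10].

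Helffer and Purice [HP] obtained gauge-invariant coefficients from the magnetic calculus. Colin de Verdière [CdV] simplified these, starting from [HR] and a localization argument of Sjöstrand. On closed manifolds there is also a pseudodifferential calculus twisted by $L^p$, which goes back to Charles; see [CL, Ch. 3].

In the present generality, the only proof I know is Kordyukov's [K], which adapts the method of Dai–Liu–Ma and Ma–Marinescu [MM]. It extends the geometry from a ball to the tangent space and compares the two operators by finite propagation speed. It then proves weighted Sobolev estimates for the rescaled resolvent and all its $h$-derivatives, and inserts them into the Helffer–Sjöstrand formula. Finally it finds the coefficients by commuting resolvents with polynomials.

### 1.3. What is new

The main contribution is the proof. For scalar $V$ it rests on one consequence of Taylor's formula and the spectral theorem:
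$$\Big\|\varphi(H)u-\sum_{\ell<N}\frac{\varphi^{(\ell)}(\lambda)}{\ell!}(H-\lambda)^\ell u\Big\|\le\frac{\sup|\varphi^{(N)}|}{N!}\,\|(H-\lambda)^Nu\| .$$
Take for $u$ the plane wave $e^{ix\xi/h}$ cut off at distance $\sqrt h$ from $x_0$, and take $\lambda=|\xi|^2+V_0$. Each factor $H-\lambda$ then gains a power of $h$. For matrix $V$, we replace $t-\lambda$ by the characteristic polynomial of $|\xi|^2+V_0$.

This inequality localizes the problem, produces the terms and bounds the remainder in one step. We need no resolvent, propagator, almost analytic extension, weighted space or pseudodifferential calculus. The only PDE input is the interior elliptic estimate. Formula (3) and the example in §5 are a second, smaller contribution.

The coordinates and the rescaling are those of [K]. Wave packets of width $\sqrt h$ are standard in trace formulas [CRR]. The Taylor series above is known as a formal expression for the symbol of $\varphi(H)$; see [G] and [CdV, (1)]. Taylor expansion of a function of an operator has also been used for coherent-state matrix elements in quantum gravity [GT, B]. Here it proves the existence of the kernel expansion itself.

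## 2. Preliminaries

### 2.1. Three standard facts

**Normal coordinates.** On a ball of any fixed radius less than $r_X$, the metric $g_{\mu\nu}$, its inverse, the connection forms $\Gamma^L,\Gamma^E$ and the potential $V$ are bounded with all derivatives, uniformly in $x_0$ [E]. Their Taylor coefficients at $0$ are universal polynomials in the jets, and $g_{\mu\nu}(0)=\delta_{\mu\nu}$, $\Gamma^L(0)=0$ [ABP, Appendix II].

**Interior estimate.** Let $A$ be a second-order operator on a ball $B\subset\mathbb R^d$, with smooth matrix coefficients and scalar, uniformly elliptic principal part. Suppose that $A^\ell w\in L^2(B)$ for all $\ell\ge0$. Then $w$ is smooth. If $2s>m+d/2$, its derivatives of order at most $m$ at the centre are bounded by $C\sum_{\ell\le s}\|A^\ell w\|_{L^2(B)}$.

For a given radius, $C$ depends on $A$ only through the ellipticity constant and bounds on finitely many derivatives of the coefficients. This is interior elliptic regularity [T, Ch. 5, §11], applied $s$ times and followed by Sobolev embedding.

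**Newton interpolation** [dB]. For smooth $f$ and real nodes $t_\nu$, with repetitions allowed,
$$f(t)=\sum_{\ell<M}f[t_0,\dots,t_\ell]\prod_{\nu<\ell}(t-t_\nu)+f[t_0,\dots,t_{M-1},t]\prod_{\nu<M}(t-t_\nu).\tag{5}$$
Divided differences are continuous in the nodes, and
$$|f[t_0,\dots,t_\ell]|\le\frac1{\ell!}\sup\big\{|f^{(\ell)}(t)|:\ \min t_\nu\le t\le\max t_\nu\big\}.\tag{6}$$

### 2.2. The operator in rescaled coordinates

Throughout, constants are independent of $x_0$, $h$ and $\xi$, and $\|\cdot\|$ is the norm of $L^2(X)$. Choose orthonormal bases at $x_0$. Represent a section $w$ of $L^p\otimes E$ near $x_0$ by
$$\tilde w(Z)=h^{d/2}\kappa(hZ)^{1/2}w(hZ)\in\mathbb C^n .$$
This preserves the $L^2$ norm over the chart. For $u$ supported in the chart,
$$\widetilde{\varphi(H)u}(Z)=\int k_h(Z,Z')\,\tilde u(Z')\,dZ'.$$

The operator $h\nabla_\mu$ becomes $\partial_{Z_\mu}+(\Gamma^L_\mu+h\Gamma^E_\mu-\frac h2\partial_\mu\log\kappa)(hZ)$. Hence $H$ becomes
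$$\mathcal H=\sum_{|\alpha|\le2}a_\alpha(hZ,h)D^\alpha,\qquad D=-i\partial_Z .$$
The matrices $a_\alpha(x,h)$ are polynomial in $h$ and bounded with all derivatives. The principal part is $\sum g^{\mu\nu}(hZ)D_\mu D_\nu$. Since $\Gamma^L(0)=0$, we have $\sum a_\alpha(0,0)\xi^\alpha=|\xi|^2+V_0$.

Conjugating by a plane wave therefore gives
$$T:=e^{-iZ\xi}\,\mathcal H\,e^{iZ\xi}=\sum_{|\alpha|\le2}a_\alpha(hZ,h)(\xi+D)^\alpha=|\xi|^2+V_0+S,$$
where $S$ is a finite sum of terms
$$b(hZ,h)\,\xi^\beta D^\gamma,\qquad|\beta|+|\gamma|\le2,\qquad\text{with }\gamma\ne0\ \text{ or }\ b(0,0)=0.\tag{7}$$

### 2.3. Two a priori bounds

Apply the interior estimate to $\mathcal H$ on a ball of small fixed radius around $Z$. For $w\in\bigcap_\ell\operatorname{Dom}H^\ell$ and $2s>m+d/2$, it gives
$$|\partial^\alpha\tilde w(Z)|\le C\sum_{\ell\le s}\|H^\ell w\|,\qquad|\alpha|\le m,\quad|Z|\le\rho/h.\tag{8}$$

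Let $\Pi$ be the spectral projection of $H$ for $\operatorname{supp}\varphi$, so that $\|H^\ell\Pi\|\le C_\ell$. By (8), the evaluation map $J(Z):w\mapsto\widetilde{\Pi w}(Z)$ from $L^2$ to $\mathbb C^n$ is smooth in $Z$, and each of its derivatives is uniformly bounded in operator norm. Since $\varphi(H)=\Pi\varphi(H)\Pi$, we have $k_h(Z,Z')=J(Z)\varphi(H)J(Z')^*$. Thus $k_h$ is smooth and
$$|\partial_Z^\alpha\partial_{Z'}^\beta k_h(Z,Z')|\le C_{\alpha\beta},\qquad|Z|,|Z'|\le\rho/h.\tag{9}$$

## 3. Proof of the expansion

Fix $\chi\in C_c^\infty(\mathbb R^d)$, supported in the ball of radius $\rho$ and equal to $1$ near $0$. Let $I$ be the $n\times n$ identity matrix. Operators act on matrix functions column by column. Define a wave packet $u_\xi$ and a polynomial $q_\xi$ by
$$\tilde u_\xi(Z)=e^{iZ\xi}\chi(\sqrt h\,Z)\,I,\qquad q_\xi(t)=\prod_{\nu<n}(t-t_\nu),\qquad t_\nu=|\xi|^2+v_\nu .$$
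The columns of $u_\xi$ are smooth compactly supported sections on $X$, so they lie in the domain of every power of $H$.

### Step 1. Each factor $q_\xi(H)$ gains a power of $h$

We claim that for all $N,\ell\ge0$,
$$\|H^\ell q_\xi(H)^Nu_\xi\|\le C_{N,\ell}\,h^{(N-\ell-d)/4}\qquad\text{if }|\xi|\le h^{-1/8}.\tag{10}$$

Use the variable $Y=\sqrt h\,Z$. Call a differential operator in $Y$ of fixed order $O(h^c)$ if its coefficients and each of their derivatives are $O(h^c)$ on $|Y|\le\rho$. Exponents add under composition.

The term (7) becomes $b(\sqrt h\,Y,h)\,\xi^\beta(\sqrt h\,D_Y)^\gamma$. Either alternative in (7) supplies a factor $h^{1/2}$, while $|\xi^\beta|\le h^{-1/4}$. Hence $S=O(h^{1/4})$ and $T=O(h^{-1/4})$. Moreover,
$$q_\xi(T)=\prod_{\nu<n}(V_0-v_\nu+S)=O(h^{1/4}),\tag{11}$$
because the only term of the expanded product that contains no $S$ is $\prod_{\nu<n}(V_0-v_\nu)=0$.

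So the function $T^\ell q_\xi(T)^N(\chi(Y)I)$ is $O(h^{(N-\ell)/4})$. Its support has $Z$-volume $O(h^{-d/2})$. This proves (10).

### Step 2. Replace $\varphi$ by a polynomial

Fix $j,m,\sigma$ and an integer $s$ with $2s>m+d/2$. Let $N$ be a large integer, to be chosen in Step 3. Formula (5) with the nodes $t_0,\dots,t_{nN-1}$ reads
$$\varphi=\varphi_\xi+R_\xi\,q_\xi^N,\qquad\varphi_\xi(t)=\sum_{\ell<nN}\varphi[t_0,\dots,t_\ell]\prod_{\nu<\ell}(t-t_\nu).\tag{12}$$
By (6), $\sup|R_\xi|\le\sup|\varphi^{(nN)}|$.

There is a constant $C_0$ such that for $|\xi|\ge C_0$ all nodes lie to the right of $\operatorname{supp}\varphi$, and then $\varphi_\xi=0$. By (6) again, the coefficients of the polynomial $\varphi_\xi$ are uniformly bounded. They do not depend on $h$.

Let $|\xi|\le h^{-1/8}$ and put
$$w=\varphi(H)u_\xi-\varphi_\xi(H)u_\xi=R_\xi(H)\,q_\xi(H)^Nu_\xi .$$
By the spectral theorem and (10),
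$$\|H^\ell w\|\le\sup|R_\xi|\;\|H^\ell q_\xi(H)^Nu_\xi\|\le Ch^{(N-\ell-d)/4}.$$

Assume for now that $h$ is so small that $h^{-1/8}\ge C_0$ and $\chi(\sqrt h\,Z)=1$ for $|Z|\le\sigma+1$. Since $\varphi_\xi(H)$ is a differential operator, $\varphi_\xi(H)u_\xi$ is represented on this ball by $e^{iZ\xi}\varphi_\xi(T)I$. Applying (8) to $w$, we get
$$G(Z,\xi):=\widetilde{\varphi(H)u_\xi}(Z)=e^{iZ\xi}\,(\varphi_\xi(T)I)(Z)+O(h^{(N-s-d)/4})\tag{13}$$
in $C^m(|Z|\le\sigma)$, uniformly for $|\xi|\le h^{-1/8}$.

### Step 3. Fourier inversion

For every $\xi$,
$$G(Z,\xi)=\int k_h(Z,Z')\,\chi(\sqrt h\,Z')\,e^{iZ'\xi}\,dZ'.$$
Integration by parts and (9) give $|\partial_Z^\alpha G(Z,\xi)|\le C_{\alpha,M}\,h^{-d/2}|\xi|^{-M}$ for every $M$. For $|Z|,|Z'|\le\sigma$, Fourier inversion gives
$$k_h(Z,Z')=(2\pi)^{-d}\int G(Z,\xi)\,e^{-iZ'\xi}\,d\xi .$$

We estimate in the $C^m$ norm in $(Z,Z')$. The region $|\xi|>h^{-1/8}$ contributes $O(h^{(M-m-d)/8-d/2})$. In the region $|\xi|\le h^{-1/8}$ we substitute (13), with total error $O(h^{(N-s-d)/4-(m+d)/8})$. Choose $M$ and $N$ so that both exponents are at least $j+1$. Then
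$$k_h(Z,Z')=(2\pi)^{-d}\int_{|\xi|\le C_0}e^{i(Z-Z')\xi}\,(\varphi_\xi(T)I)(Z)\,d\xi+O(h^{j+1}).$$

The coefficients of $T$ are smooth functions of $(hZ,h)$. So the integrand is smooth in $(h,Z,Z')$ down to $h=0$, with uniformly bounded derivatives. Write $[h^r]$ for the $r$-th Taylor coefficient at $h=0$. Taylor's formula in $h$ gives (1), with
$$F_r(Z,Z')=(2\pi)^{-d}\int e^{i(Z-Z')\xi}\,[h^r]\big(\varphi_\xi(T)I\big)(Z)\,d\xi.\tag{14}$$

The coefficients of an asymptotic expansion are unique. Hence $F_r$ does not depend on the large integer $N$ or on the chosen bases. For the finitely many $p$ excluded in Step 2, (1) follows from (9) and the uniform $C^m$ bounds on (14). This proves (1). ∎

## 4. The coefficients

It remains to prove (2)–(4) and smoothness in $x_0$. All of this is finite-dimensional linear algebra. Fix $r$ and take $N>2r$.

**Proof of (b).** Inserting (12) into (14) gives the terms of (3), with the universal polynomials
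$$Q_{r,\ell}=[h^r]\prod_{\nu<\ell}(V_0-v_\nu+S)\,I .$$

To find the range of $\ell$, expand in $h$ and discard all powers above $h^r$. Then $S$ and $T$ induce linear maps $S_r$ and $T_r$ on the finite-dimensional space
$$W_r=\Big\{\sum_{|\gamma|\le c\le r}h^cZ^\gamma A_{c,\gamma}:\ A_{c,\gamma}\in\mathbb C^{n\times n}\Big\}.$$
In (14) we may replace $T$ by $T_r$.

Give $h^cZ^\gamma$ the weight $2c-|\gamma|$, which lies between $0$ and $2r$. Each of $h$, $hZ_\mu$ and $D_\mu$ raises the weight, and constant matrices preserve it. By (7), $S_r$ raises the weight. So does $q_\xi(T_r)$, since every surviving term of the product in (11) contains $S$. Therefore
$$S_r^{2r+1}=0,\qquad q_\xi(T_r)^{2r+1}=0.\tag{15}$$

The second identity gives $Q_{r,\ell}=0$ for $\ell\ge n(2r+1)$, which proves (3). For $r=0$, the first gives $T_0=|\xi|^2+V_0$. The functions $\varphi_\xi$ and $\varphi$ agree at the eigenvalues of this Hermitian matrix, which proves (2). ∎

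**Smoothness in $x_0$.** The eigenvalues $v_\nu$ need not be smooth in $x_0$, so we eliminate them. Apply (5) to the entire function $e_\tau(t)=e^{i\tau t}$ and substitute $T_r$ for $t$. The remainder vanishes by (15), so
$$e^{i\tau T_r}=\sum_{\ell<nN}e_\tau[t_0,\dots,t_\ell]\prod_{\nu<\ell}(T_r-t_\nu).$$
By (6), this matrix grows at most polynomially in $\tau\in\mathbb R$, locally uniformly in $(x_0,\xi)$. Integrating against the Schwartz function $\hat\varphi/2\pi$ gives
$$\varphi_\xi(T_r)=\frac1{2\pi}\int\hat\varphi(\tau)\,e^{i\tau T_r}\,d\tau.\tag{16}$$

Locally, choose the bases smoothly in $x_0$. Then the matrix $T_r$ is smooth in $(x_0,\xi)$. Iterating the identity
$$\partial e^{i\tau T_r}=i\int_0^\tau e^{i(\tau-\tau')T_r}(\partial T_r)\,e^{i\tau'T_r}\,d\tau'$$
shows that each derivative of $e^{i\tau T_r}$ in $(x_0,\xi)$ also grows at most polynomially in $\tau$. So (16) is smooth in $(x_0,\xi)$. It vanishes for $|\xi|\ge C_0$, and hence (14) is smooth in $(x_0,Z,Z')$. This completes (a). ∎

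**Proof of (c).** The hypothesis implies that $V_0$ commutes with $S_r$. By (15),
$$e^{i\tau T_r}=\sum_{\ell\le2r}\frac{(i\tau S_r)^\ell}{\ell!}\,e^{i\tau(|\xi|^2+V_0)}.$$
Then (16) gives $\varphi_\xi(T_r)I=\sum_{\ell\le2r}\frac1{\ell!}(S_r^\ell I)\,\varphi^{(\ell)}(|\xi|^2+V_0)$. Inserting this into (14) proves (4), with
$$P_{r,\ell}=\frac1{\ell!}\,[h^r]\,S^\ell I .\qquad∎$$

**Remark (unbounded data).** The proof used only the self-adjointness of $H$ and bounds in one chart. Thus it applies to arbitrary smooth data on any Riemannian manifold, and to any self-adjoint extension of $H$. The expansion is then uniform for $x_0$ in a compact set, with $\rho$ small enough for that set.

## 5. Formula (4) fails without a commutation hypothesis

Take $X=\mathbb R$, let $L$ be trivial with the trivial connection, and let $E=\mathbb R\times\mathbb C^2$ with
$$\nabla^E=d+iA\,dx,\qquad A=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad V=\begin{pmatrix}0&0\\0&1\end{pmatrix}.$$
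All the boundedness assumptions hold. The operator $H=(hD_x+hA)^2+V$ has constant coefficients, so
$$h\,K(x,x)=\frac1{2\pi}\int\varphi\big(\xi^2+h^2+V+2h\xi A\big)\,d\xi .$$
The integrand vanishes outside a bounded interval independent of $h\le1$.

Let $\varphi\ge0$ be nonzero and supported in $(0,1)$. The matrix $V+\eta A$ has eigenvalues $\frac12\big(1\pm\sqrt{1+4\eta^2}\big)$. The upper one is at least $1$ and contributes nothing. The lower one is $O(\eta^2)$, and its eigenprojection has $(2,2)$ entry
$$\tfrac12\big(1-(1+4\eta^2)^{-1/2}\big)=\eta^2+O(\eta^4).$$
Putting $\eta=2h\xi$, we find
$$(f_2)_{22}=\frac2\pi\int\xi^2\varphi(\xi^2)\,d\xi>0 .$$

On the other hand, $\varphi^{(\ell)}(\xi^2+V)=\operatorname{diag}(\varphi^{(\ell)}(\xi^2),0)$ for every $\ell$. So any finite sum $\sum_\ell\int P_\ell(\xi)\,\varphi^{(\ell)}(\xi^2+V)\,d\xi$, with scalar or matrix polynomials $P_\ell$, has zero second column. It cannot equal $f_2$.

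The discrepancy arises in [K, §5.2]. There a matrix polynomial $g$ is commuted with the model operator $-\sum\partial_\mu^2+V_0$, and the term $[g,V_0]$ is omitted. The hypothesis of (c) makes that term vanish. The existence of the expansions, the leading coefficient and the trace formula are unaffected.
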